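\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{An elementary construction of PMC Dirichlet problems whose solutions are discontinuous at a nonconvex corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Real{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Lancaster and Melin proved that a variational solution of a prescribed mean curvature Dirichlet problem with smooth data can be
discontinuous at an isolated nonconvex corner, so that Simon's 1976 theorem on boundary continuity needs some smoothness of the boundary.
This note gives a short proof of their theorem in every dimension. One rational function and a catenoidal profile produce the
discontinuity. Continuity along the rest of the concave boundary is obtained by comparing the solution with rescaled copies of itself.
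The only result about the equation which is quoted is the existence and interior regularity of minimizers.
\end{abstract}
\vspace{2mm}

\noindent keywords: Prescribed mean curvature, nonconvex corner, comparison principle.

\noindent 2020 MSC: Primary 35J93 (Secondary 35B51, 53A10)

\section{Introduction}

Throughout, $n\ge 2$ and $H\in C^{2}(\Real^{n}\times\Real)$ is a bounded function such that $H(x,\cdot)$ is nondecreasing for each $x.$
Write $Tf=\nabla f/\sqrt{1+|\nabla f|^{2}}.$ On a bounded Lipschitz domain $\Omega\subset\Real^{n},$ the Dirichlet problem
\begin{eqnarray}
\label{PDE}
\dv (Tf) & = & H(x,f) \quad {\rm in}\ \Omega,\\
\label{BC}
f & = & \phi \quad {\rm on}\ \partial\Omega
\end{eqnarray}
may have no classical solution unless $\partial\Omega$ is sufficiently mean convex (\cite{JS,Serrin}).
One therefore studies its variational solution, which minimizes
\begin{equation}
\label{J}
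J(u)=\int_{\Omega}\sqrt{1+|Du|^{2}}+\int_{\Omega}\int_{0}^{u}H(x,t)\,dt\,dx+\int_{\partial\Omega}|u-\phi|\,d{\cal H}^{n-1}
\end{equation}
over $BV(\Omega)$ and need not satisfy (\ref{BC}).\footnote{The arXiv version of \cite{LM} writes the first term as $\int_{\Omega}|Du|.$
It must be read as the area integral for (\ref{PDE}) to be the Euler equation of $J.$}
For $H\equiv 0$ and Lipschitz $\phi,$ Simon (\cite{Simon}) proved that this solution is still continuous up to any $C^{4}$ portion of
$\partial\Omega$ on which the mean curvature $\Lambda$ (for the interior normal) is negative; see \cite{Bour,Lin} for extensions.

Does this conclusion survive at a corner where Serrin's generalized mean curvature $\Lambda^{*}$ (\cite{Serrin}) is $-\infty$?
Lancaster and Melin (\cite{LM}) showed that it does not. Our purpose is to give a simpler proof of their result.

\begin{thm}
\label{Main}
Let $n\ge 2$ and let $H$ be as above, with $|H|\le\lambda$ for some $\lambda>0.$ One can find a bounded Lipschitz domain
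$\Omega\subset\Real^{n},$ a point $P\in\partial\Omega$ and a function $\phi\in C^{\infty}(\Real^{n})$ with the following properties:
\begin{itemize}
\item[(i)] $\partial\Omega\setminus\{P\}$ is of class $C^{\infty};$
\item[(ii)] $\Lambda<0$ at all points of $\partial\Omega\setminus\{P\}$ near $P;$
\item[(iii)] $\Lambda^{*}(P)=-\infty;$
\item[(iv)] $J$ has a unique minimizer $f\in BV(\Omega),$ which solves (\ref{PDE}) and belongs to
$C^{2}(\Omega)\cap C^{0}(\overline{\Omega}\setminus\{P\})\cap L^{\infty}(\Omega);$
\item[(v)] $f\notin C^{0}(\overline{\Omega}),$ and $f\neq\phi$ throughout a neighborhood of $P$ in $\partial\Omega.$
\end{itemize}
\end{thm}

We keep the plan of \cite{LM}. A convex body with a wedge point is removed from a slightly larger ball, the data are constant on each
boundary component, and upper and lower bounds are shown to disagree at $P.$ Similar arguments were used earlier for capillary surfaces
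(\cite{Korevaar,LS,ShiFinn}). The proof in \cite{LM} fits together a torus, nodoids, unduloids and a helicoidal surface of constant mean
curvature, and it appeals to the boundary regularity theory of \cite{KS,Lin}. We know of no other proof; later work such as \cite{EL,DDF}
concerns radial limits and the regularity of traces when $n=2.$

Three changes shorten the argument. A rescaling makes $H$ small and nonnegative, so that the domain can be given by one formula.
The lower bound at $P$ comes from a single rational function. Finally, the convexity of the body lets us replace boundary regularity theory
by one more use of the comparison principle. The only result about (\ref{PDE}) which we quote is the following, on which \cite{LM} also rests
(Proposition 1.1, \S 1.D and Theorem 2.1 of \cite{Giusti}; see also \cite{Gerhardt}).

\begin{itemize}
\item[(E)] {\it If $|H|\le\lambda,$ $\Omega$ is a connected Lipschitz domain whose closure lies in an open ball of radius $n/\lambda,$ and
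$\phi\in L^{1}(\partial\Omega),$ then $J$ has a minimizer in $BV(\Omega),$ and each minimizer is a $C^{2}(\Omega)$ solution of (\ref{PDE}).}
\end{itemize}

\section{A Cubic Surface in $\Real^{3}$}
\label{Cubic}

We begin with the two-dimensional computation which is responsible for the discontinuity. In the $(\xi,s)$-plane, set
\[
h(\xi,s)=\frac{s}{\xi}+\xi-\xi^{2}-8,\qquad D=\{(\xi,s): \xi>0,\ s<26\xi,\ h(\xi,s)>0\}.
\]
The term $s/\xi$ gives $h$ different radial limits at the origin. The term $\xi$ will make the mean curvature of the graph positive, and the
term $-\xi^{2}$ bends the level curves back to the line $s=26\xi,$ which in \S\ref{Example} is hidden inside the convex body.

On $D$ we have $8-\xi+\xi^{2}<s/\xi<26,$ and hence
\begin{equation}
\label{Dbounds}
\xi<5,\qquad \xi<s<130,\qquad 0<h<19.
\end{equation}
The derivatives of $h$ are
\[
h_{s}=\frac{1}{\xi},\quad h_{\xi}=-\frac{s}{\xi^{2}}+1-2\xi,\quad h_{ss}=0,\quad h_{s\xi}=-\frac{1}{\xi^{2}},\quad h_{\xi\xi}=\frac{2s}{\xi^{3}}-2.
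\]
With $W=\sqrt{1+|\nabla h|^{2}},$ we get $(\xi W)^{2}=\xi^{2}+1+(s/\xi-\xi+2\xi^{2})^{2}<26+76^{2}$ on $D.$ Thus $\xi W<100$ and
\begin{equation}
\label{Integrable}
\int_{D}|\nabla h|\le\int_{0}^{5}\int_{0}^{26\xi}\frac{100}{\xi}\,ds\,d\xi<\infty.
\end{equation}
Since $s>8\xi-\xi^{2}+\xi^{3}$ and $\xi<5$ on $D,$ we also have
\begin{equation}
\label{Sub}
\begin{split}
\dv(Th)&=\frac{(1+h_{s}^{2})h_{\xi\xi}-2h_{s}h_{\xi}h_{s\xi}}{W^{3}}=\frac{2(1+s-3\xi-\xi^{3})}{(\xi W)^{3}}\\
&>\frac{2(1+5\xi-\xi^{2})}{10^{6}}>\frac{2}{10^{6}}\qquad {\rm on}\ D.
\end{split}
\end{equation}

\section{Lemmata}

The first lemma is a variational form of the comparison principle of Concus and Finn (cf.\ Theorem 5.1 of \cite{Finn}).
Boundary values are understood as traces.

\begin{lem}
\label{Compare}
Let $\Omega$ be a bounded, connected Lipschitz domain with $|\Omega|\sup|H|<{\cal H}^{n-1}(\partial\Omega),$ and let $f\in C^{2}(\Omega)$
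minimize $J.$ Let $v\in C^{0}(\Omega)\cap W^{1,1}(\Omega).$
\begin{itemize}
\item[(a)] Suppose $v\le\phi$ on $\partial\Omega$ and, on the open set $\{v>f\},$ $v$ is locally $C^{1,1}$ with $\dv(Tv)\ge H(x,v)$ a.e.
Then $v\le f$ in $\Omega.$
\item[(b)] Suppose $v\ge\phi$ on $\partial\Omega$ and, on the open set $\{v<f\},$ $v$ is locally $C^{1,1}$ with $\dv(Tv)\le H(x,v)$ a.e.
Then $v\ge f$ in $\Omega.$
\end{itemize}
\end{lem}

\noindent {\bf Proof:} We prove (a); part (b) follows on replacing $f,v,\phi,H(x,t)$ by $-f,-v,-\phi,-H(x,-t).$
Since $f\in C^{2}(\Omega)\cap BV(\Omega),$ the function $\zeta=(v-f)^{+}$ is in $W^{1,1}(\Omega).$ Because $v\le\phi$ on $\partial\Omega,$
we have $|f+\epsilon\zeta-\phi|=|f-\phi|-\epsilon\zeta$ there for $0\le\epsilon\le 1.$
Differentiating $J(f+\epsilon\zeta)$ at $\epsilon=0^{+}$ gives
\begin{equation}
\label{First}
\int_{\Omega}\left(Tf\cdot\nabla\zeta+H(x,f)\zeta\right)dx\ge\int_{\partial\Omega}\zeta\,d{\cal H}^{n-1}.
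\end{equation}
Let $\chi_{k}=\min\{1,(k\,{\rm dist}(\cdot,\partial\Omega)-1)^{+}\}.$ By a standard property of traces,
$\int_{\Omega}\zeta|\nabla\chi_{k}|\to\int_{\partial\Omega}\zeta.$
Multiply the inequality for $v$ by $\chi_{k}(\zeta-1/k)^{+},$ which has compact support in $\{v>f\},$ and integrate by parts.
Using $|Tv|\le 1$ in the term containing $\nabla\chi_{k}$ and letting $k\to\infty,$ we obtain
\[
\int_{\Omega}\left(Tv\cdot\nabla\zeta+H(x,v)\zeta\right)dx\le\int_{\partial\Omega}\zeta\,d{\cal H}^{n-1}.
\]
Subtracting (\ref{First}) and using the monotonicity of $H$ yields $\int_{\{v>f\}}(Tv-Tf)\cdot(\nabla v-\nabla f)\le 0.$
The map $p\mapsto p/\sqrt{1+|p|^{2}}$ is strictly monotone, so $\nabla\zeta=0$ a.e.\ and $\zeta$ is constant.
If this constant were positive, (\ref{First}) would give $|\Omega|\sup|H|\ge{\cal H}^{n-1}(\partial\Omega).$ \qed
\vspace{3mm}

We write $B_{r}$ for the open ball in $\Real^{n}$ of radius $r$ about the origin.

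\begin{lem}
\label{Scale}
Let $a,m>0$ be given. It suffices to prove Theorem \ref{Main} when
\begin{equation}
\label{Normal}
|H|\le a^{-2}\ \ {\rm on}\ \Real^{n}\times\Real\qquad {\rm and}\qquad H\ge 6a|\nabla_{x}H|\ge 0\ \ {\rm on}\ B_{a}\times[-1,m].
\end{equation}
\end{lem}

\noindent {\bf Proof:} If $H\equiv 0,$ then (\ref{Normal}) holds. Otherwise choose $(x_{0},t_{0})$ with $H_{0}=H(x_{0},t_{0})\neq 0,$
let $\mu$ have the sign of $H_{0},$ and put
\[
\tilde H(x,t)=\mu H(x_{0}+\mu x,t_{0}+\mu t).
\]
This function is nondecreasing in $t,$ and $|\tilde H|\le|\mu|\lambda.$ On $B_{a}\times[-1,m]$ we have $\tilde H=|\mu H_{0}|+O(\mu^{2})$ and
$\nabla_{x}\tilde H=O(\mu^{2}).$ So $\tilde H$ satisfies (\ref{Normal}) if $|\mu|$ is small.
Given an example $\tilde\Omega,\tilde\phi$ for $\tilde H,$ set $\Omega=x_{0}+\mu\tilde\Omega$ and transform functions, including the data, by
$u(x_{0}+\mu x)=t_{0}+\mu\tilde u(x).$ Then $J(u)=|\mu|^{n}\tilde J(\tilde u)+{\rm const},$ and properties (i)--(v) are preserved. \qed
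\vspace{3mm}

The last lemma expresses the fact that a slightly enlarged convex body is less curved than the original one.

\begin{lem}
\label{Move}
Let $G:\Real^{n}\to\Real$ be strictly convex, and $C^{2}$ near a point $Q$ at which $G=0,$ $\nabla G\neq 0$ and $D^{2}G$ is positive definite.
Let $E\subset\{G\ge 0\}$ be compact, let $\epsilon>0,$ and let $y_{k}\to Q$ with $G(y_{k})>0.$ Then there are rotations $O_{k}\to I$ such that
the maps
\[
S_{k}(x)=y_{k}+(1+\epsilon)O_{k}(x-Q)
\]
satisfy $G\circ S_{k}>0$ on $E$ for all large $k.$
\end{lem}

\noindent {\bf Proof:} Let $\nu=\nabla G/|\nabla G|$ near $Q$ and choose $O_{k}\to I$ with $O_{k}\nu(Q)=\nu(y_{k}).$
If the conclusion fails, then along a subsequence there are points $Q+z_{k}\in E$ with $G(S_{k}(Q+z_{k}))\le 0$ and $z_{k}\to z.$
Since $G(Q)=0,$ $G(Q+z)\ge 0$ and $G(Q+(1+\epsilon)z)\le 0,$ strict convexity forces $z=0.$
With $A=D^{2}G(Q)/|\nabla G(Q)|,$ Taylor's formula at $Q$ and at $y_{k}$ gives
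\begin{align*}
0\le\frac{G(Q+z_{k})-G(Q)}{|\nabla G(Q)|}&=\nu(Q)\cdot z_{k}+\frac{1}{2}Az_{k}\cdot z_{k}+o(|z_{k}|^{2}),\\
0>\frac{G(S_{k}(Q+z_{k}))-G(y_{k})}{(1+\epsilon)|\nabla G(y_{k})|}&=\nu(Q)\cdot z_{k}+\frac{1+\epsilon}{2}Az_{k}\cdot z_{k}+o(|z_{k}|^{2}).
\end{align*}
Hence $z_{k}\neq 0$ and $\epsilon Az_{k}\cdot z_{k}\le o(|z_{k}|^{2}),$ which is impossible since $A$ is positive definite. \qed

\section{The example in $\Real^{n}$}
\label{Example}

We define $\Omega$ and $\phi$ in \S\ref{Domain} and bound $f$ by radial functions in \S\ref{Radial}.
The function $h$ then gives the discontinuity at $P$ in \S\ref{Jump}, and Lemma \ref{Move} gives continuity at the other points in \S\ref{Cont}.

\subsection{The domain and the data}
\label{Domain}

Set $R=10^{6}n,$ $a=\sqrt{R^{2}+1},$ $P=Re_{n}$ and $q(x)=\frac{1}{2}|x-P|^{2}.$ Define
\[
G(x)=2R(x_{n}-R)+q(x)+\sqrt{q(x)^{2}+(24Rx_{1})^{2}},
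\]
\[
K=\{G\le 0\},\qquad \Omega=B_{a}\setminus K.
\]
Since $|x|^{2}-R^{2}=2R(x_{n}-R)+2q(x),$ we have
\begin{equation}
\label{Squeeze}
|x|^{2}-R^{2}\le G(x)\le|x|^{2}-R^{2}+24R|x_{1}|.
\end{equation}
The Euclidean norm of a pair of nonnegative convex functions is convex, so $G-q$ is convex. Away from $P,$ $G$ is smooth and $D^{2}G\ge I.$
Also $G(0)<0=G(P).$ Thus $K\subset\overline{B_{R}}$ is a convex body, $P\in\partial K,$ and $\nabla G\neq 0$ on $\partial K\setminus\{P\}.$
It follows that $\Omega$ is a connected Lipschitz domain and that $\partial K\setminus\{P\}$ is smooth, with all principal curvatures negative
for the normal pointing into $\Omega.$ This proves (i) and (ii).

Next, $G\ge 2R(x_{n}-R+12|x_{1}|)+q,$ so $K\setminus\{P\}$ lies in the wedge $\{x_{n}<R-12|x_{1}|\}.$
Hence no $C^{2}$ hypersurface touches $\partial\Omega$ at $P$ from outside $\Omega.$ On the other hand, for every $k>0$ the hypersurface
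$x_{n}=R-kx_{1}^{2},$ whose mean curvature at $P$ is $-2k/(n-1),$ touches $\partial\Omega$ at $P$ from inside.
Thus $\Lambda^{*}(P)=-\infty,$ which is (iii).

The convex function $G$ is Lipschitz on $B_{a},$ so we may set
\[
m=2a+1+\sup_{\Omega}|\nabla G|.
\]
Choose $\phi\in C^{\infty}(\Real^{n})$ with $\phi=m$ on $\overline{B_{R}}$ and $\phi=0$ outside $B_{a}.$
The numbers $a$ and $m$ depend only on $n,$ so by Lemma \ref{Scale} we may assume (\ref{Normal}).
Then (E) applies with $\lambda=a^{-2};$ let $f$ be any minimizer of $J.$ Lemma \ref{Compare} also applies, since
$a^{-2}|\Omega|<na^{-1}|B_{a}|={\cal H}^{n-1}(\partial B_{a}).$

\subsection{Radial bounds}
\label{Radial}

We claim that
\begin{eqnarray}
\label{Global}
\frac{|x|^{2}}{a^{2}}-1\ \le\ f(x) & \le & m-1\qquad\qquad {\rm for}\ x\in\Omega,\\
\label{Shell}
f(x) & \le & \sqrt{a^{2}-|x|^{2}}\qquad {\rm for}\ R<|x|<a.
\end{eqnarray}
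The function $v=|x|^{2}/a^{2}-1$ satisfies $v\le 0\le\phi$ on $\partial\Omega$ and
\[
\dv(Tv)\ge\frac{2(n-1)}{a^{2}\sqrt{1+|\nabla v|^{2}}}\ge a^{-2}\quad {\rm in}\ \Omega,
\]
so Lemma \ref{Compare}(a) gives the lower bound. Lemma \ref{Compare}(b) with $v\equiv m$ gives $f\le m.$

For the upper bounds we use the classical device of a barrier which becomes vertical (cf.\ \cite{JS,Serrin}).
Let $y\in\Omega$ and suppose $c\in\Real^{n}$ is such that
\begin{equation}
\label{Ball}
|x-c|<\rho:=|y-c|\quad {\rm for\ all}\ x\in K.
\end{equation}
Put $d=a+|c|>\rho$ and, for $\kappa\in(0,1),$ define the Lipschitz function
\[
w(x)=\int_{|x-c|}^{d}\frac{\tau(r)}{\sqrt{1-\tau(r)^{2}}}\,dr,\qquad \tau(r)=\min\{\kappa,\rho/r\}.
\]
Then $w\ge 0$ on $\overline{\Omega}.$ Since $\tau=\kappa$ on $(0,\rho]$ and $K$ is compact, we can take $\kappa$ so near $1$ that $w\ge m$ on
$K\cup\{c\}.$ Then $w\ge\phi$ on $\partial\Omega.$ On $\{w<f\}$ we have $0\le w<m$ and $r=|x-c|>0,$ so $w$ is locally $C^{1,1}$ there and
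\[
\dv(Tw)=-r^{1-n}\left(r^{n-1}\tau(r)\right)'\le 0\le H(x,w)\quad {\rm a.e.}
\]
By Lemma \ref{Compare}(b),
\[
f(y)\le w(y)\le\int_{\rho}^{d}\frac{\rho\,dr}{\sqrt{r^{2}-\rho^{2}}}\le\sqrt{d^{2}-\rho^{2}}.
\]
If $|y|>R,$ we may take $c=0$ and obtain (\ref{Shell}). For arbitrary $y\in\Omega,$ take $c=y-\nabla G(y).$
The convexity of $G-q$ gives, for $x\in K,$
\[
0>G(x)-G(y)\ge\nabla G(y)\cdot(x-y)+\tfrac{1}{2}|x-y|^{2}=\tfrac{1}{2}\left(|x-c|^{2}-|y-c|^{2}\right).
\]
So (\ref{Ball}) holds and $f(y)\le a+|c|\le m-1.$ This proves the claim.

In particular $f$ is bounded, $f$ tends to $0$ at $\partial B_{a},$ and $f\le\phi-1$ on $\partial K,$ which is a neighborhood of $P$ in
$\partial\Omega.$ Every minimizer is therefore at most $\phi$ on $\partial\Omega$ and can serve as $v$ in Lemma \ref{Compare}(a).
Hence the minimizer is unique.

\subsection{Discontinuity at $P$}
\label{Jump}

As in \cite{LM}, we rotate a planar comparison function about the $x_{1}$-axis. Let
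\[
\xi=|x_{1}|,\qquad r=\sqrt{x_{2}^{2}+\dots+x_{n}^{2}},\qquad s=R-r,
\]
and let $U=\{x\in\Omega:\xi>0,\ h(\xi,s)>0\}.$ Define
\[
v=h(\xi,s)-1\ \ {\rm on}\ U,\qquad v=-1\ \ {\rm on}\ \Omega\setminus U.
\]
On $U$ we have $s>0,$ $G>0$ and $\xi<2R,$ so (\ref{Squeeze}) implies
\[
Rs\le R^{2}-r^{2}<\xi^{2}+24R\xi<26R\xi.
\]
Thus $(\xi,s)\in D$ whenever $x\in U.$ By (\ref{Dbounds}), $|x|^{2}\le\xi^{2}+R^{2}-Rs<R^{2}$ on $U.$
So $v=-1$ near $\partial B_{a}$ and $v<18<m$ in $\Omega;$ hence $v\le\phi$ on $\partial\Omega.$

A point of $\overline{U}$ with $\xi=0$ has $s=0$ and so lies in $K$ by (\ref{Squeeze}). Hence $v=-1$ near each point of $\Omega$ with $\xi=0,$
while $v=h^{+}-1$ where $\xi>0.$ So $v$ is locally Lipschitz in $\Omega,$ and $v\in W^{1,1}(\Omega)$ by (\ref{Integrable}).

Since $f\ge-1,$ the set $\{v>f\}$ is contained in $U.$ There the formula for the divergence in cylindrical coordinates, together with
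(\ref{Dbounds}) and (\ref{Sub}), gives
\[
\dv(Tv)=\dv(Th)(\xi,s)-\frac{n-2}{r}\,\frac{h_{s}}{W}\ge\frac{2}{10^{6}}-\frac{n-2}{R-130}\ge\frac{1}{10^{6}}\ge H(x,v).
\]
Lemma \ref{Compare}(a) shows that $v\le f$ in $\Omega.$

For small $t>0,$ the point $x=P+t(e_{1}-11e_{n})$ satisfies $G(x)\ge 2Rt>0$ and $h(\xi,s)=h(t,11t)>3,$ so it lies in $U.$
Combining this with (\ref{Shell}), we find that
\[
f\left(P+t(e_{1}-11e_{n})\right)>2\qquad {\rm and}\qquad f(P+te_{n})<1
\]
for all small $t>0.$ Therefore $f$ has no limit at $P,$ and (v) is proved.

\subsection{Continuity away from $P$}
\label{Cont}

It remains to show that $f$ has a limit at each $Q\in\partial K\setminus\{P\}.$ Comparison of a minimizer with its dilations about a boundary
point was used by Clarke (\cite{Clarke}) in a problem whose boundary values are attained. Here we also rotate and translate.

Extend $f$ by zero outside $B_{a};$ by \S\ref{Radial}, the extension is continuous and of class $W^{1,1}$ on $\Real^{n}\setminus K.$
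Fix $\epsilon>0$ so small that $\eta=a\sqrt{6\epsilon}<1;$ then $\epsilon<\eta.$ If $|x|\ge a(1-3\epsilon),$ then
$a^{2}-|x|^{2}\le\eta^{2}<1,$ so (\ref{Global}) and (\ref{Shell}) show that
\begin{equation}
\label{Small}
|f(x)|\le\eta\quad {\rm whenever}\ |x|\ge a(1-3\epsilon).
\end{equation}

Choose $y_{k}\in\Omega$ with $y_{k}\to Q$ and $f(y_{k})\to\limsup_{\Omega\ni x\to Q}f(x),$ and apply Lemma \ref{Move} with $E=\overline{\Omega}.$
Since $S_{k}(x)-x\to\epsilon(x-Q)$ uniformly on $\overline{\Omega},$ for all large $k$ we have
\[
S_{k}(x)\notin K\quad {\rm and}\quad |S_{k}(x)-x|\le 3a\epsilon\qquad {\rm for}\ x\in\overline{\Omega}.
\]
For such $k,$ define $v\in C^{0}(\overline{\Omega})\cap W^{1,1}(\Omega)$ by
\[
v(x)=\frac{f(S_{k}(x))}{1+\epsilon}-\eta.
\]
Then $v\le m$ everywhere and $v\le 0$ on $\partial B_{a}$ by (\ref{Small}), so $v\le\phi$ on $\partial\Omega.$

Suppose $x\in\Omega$ and $v(x)>f(x).$ Then $S_{k}(x)\in\Omega,$ since otherwise $|S_{k}(x)|\ge a$ and (\ref{Small}) gives $f(x)\ge-\eta=v(x).$
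So $v$ is $C^{2}$ near $x.$ The number $t=f(S_{k}(x))$ lies in $[-1,m],$ and $v(x)\le t+\epsilon-\eta\le t.$
Integrating the differential inequality in (\ref{Normal}) along the segment from $x$ to $S_{k}(x)$ gives
$H(S_{k}(x),t)\ge e^{-\epsilon/2}H(x,t)\ge 0.$ Since $1+\epsilon\ge e^{\epsilon/2},$
\[
\dv(Tv)(x)=(1+\epsilon)H(S_{k}(x),t)\ge H(x,t)\ge H(x,v(x)).
\]
By Lemma \ref{Compare}(a), $v\le f$ in $\Omega.$ As $v$ is continuous at $Q,$
\[
\liminf_{\Omega\ni x\to Q}f(x)\ge v(Q)=\frac{f(y_{k})}{1+\epsilon}-a\sqrt{6\epsilon}.
\]
Letting $k\to\infty$ and then $\epsilon\to 0,$ we see that the lower and upper limits of $f$ at $Q$ agree.
Hence $f\in C^{0}(\overline{\Omega}\setminus\{P\}).$ This completes the proof of (iv) and of Theorem \ref{Main}. \qed

\section{Remarks on the Concus-Finn conjecture}

Since $f<\phi$ on $\partial K,$ the graph of $f$ meets the cylinder over $\partial K$ with contact angle zero in the variational sense.
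It is observed in \S 5 of \cite{LM} that a form of the nonconvex Concus-Finn conjecture which allowed this contact angle would simplify the proof
of Theorem \ref{Main} and extend it to many more domains. The argument above neither uses nor establishes such a statement.
It treats one convenient wedge, and, like the argument of \cite{LM}, it depends on the outer boundary passing close to $P.$

\end{document}
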